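\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Fid}{\mathcal{F}}

\begin{document}

\title{Multiparty simultaneous quantum identity authentication with keys that survive failed sessions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show how a trusted party and many users can authenticate each other at once, against an unbounded attacker who controls every channel, without spending key on failed sessions. The protocol combines the quantum Zeno effect with entangled decoys. A fixed key of $O(\lambda^2)$ bits per user withstands $2^\lambda$ adversarial messages with error $2^{-\lambda}$, and a session that follows $S$ failures takes $O(\sqrt{S+1})$ messages. We also prove that an $n$-bit key can survive $S$ failures only if some session takes $\Omega(\sqrt{S}/n^2)$ messages.
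\end{abstract}

\maketitle

Quantum key distribution (QKD) \cite{bb84} is secure against unlimited computing power, provided that each party knows who is at the other end of the line. Quantum identity authentication (QIA) seeks to establish this with the same level of security; see Refs.~\cite{dp21,bgkd26} for reviews. Du\v{s}ek et al.\ \cite{dhhm99} identified the parties with one-time secrets that are refilled by QKD. Wang, Zhang and Tang \cite{wzt06} let a trusted third party authenticate many users simultaneously, using GHZ states and entanglement swapping. Yang and Wen \cite{yw09} reduced the resources for this task, and Dutta and Pathak \cite{dp24} gave a simultaneous scheme with Bell states and analyzed it against several specific attacks. The protocol of Ref.~\cite{wzt06} assumes that the trusted party's announcements cannot be forged. It also leaks key bits, since two users publish Bell states of the same type, $\phi$ or $\psi$, exactly when their key bits agree.

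The schemes with full security proofs have a different weakness: an attacker can use up the key by making sessions fail. Wegman-Carter authentication \cite{wc81} consumes key in every session, and De Lazzari et al.\ \cite{dl26} recently halved this cost. Hayden, Leung and Mayers \cite{hlm16}, Portmann \cite{p17}, and Fehr and Salvail \cite{fs17} showed how to recycle key after a successful session, but every rejection calls for fresh secret bits. Hu and Li \cite{hl26} proposed reusable keys in a setting where the attacker is not told whether she was detected. Qian and Zhandry \cite{qz26} showed that over classical channels even a shared quantum state does not prevent impersonation for long. The closest result to ours is that of Damg{\aa}rd et al.\ \cite{dfss07}. Their keys can be reused superpolynomially often whether or not the sessions fail, but only if the attacker's quantum memory is bounded.

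In this paper, we obtain such reuse with no bound on the attacker's memory or computation and with no authenticated channel. A trusted party, Trent, and $r$ users authenticate each other simultaneously, and each user obtains a secret session key. At fixed error, the key needed to survive $S$ failures falls from linear in $S$ to $O(\log^2S)$ bits (Table~\ref{tab}). To our knowledge no sublinear bound was known against an unbounded attacker. In exchange, sessions become longer as failures accumulate, and we prove that their length is optimal up to logarithmic factors.

\begin{table}[h]
\caption{Cost per user of surviving $S$ failed sessions.}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|}\hline
Scheme & Attacker & Key bits & Messages\\ \hline
Tags \cite{wc81,dhhm99,dl26} & unbounded & $\Omega(S)$ & $O(1)$\\ \hline
Recycling \cite{hlm16,p17,fs17} & unbounded & $\Omega(S)$ & $O(1)$\\ \hline
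Ref.~\cite{dfss07} & bounded memory & reusable & $O(1)$\\ \hline
This paper & unbounded & $O(\log^2S)$ & $O(\sqrt S)$\\ \hline
\end{tabular}
\end{table}

The protocol builds on interaction-free measurement \cite{ev93} in its Zeno form \cite{kw95}. That effect has been used to attack quantum money \cite{nsbu16}, and similar slow rotations compute the AND of two bits while revealing little about them \cite{bgkmt15}. We combine it with decoy states \cite{a03}, with a purity test for Bell pairs \cite{bcgst02}, and with the idea of exchanging a key without authentication and binding the later steps to the transcript \cite{bclpr05}.

Let $\ell$ and $d$ be positive integers and put $q=2^\ell$. Trent shares with each user two random $\ell$-bit strings $y_0,z_0$ and a random polynomial of degree less than $2d$ over $\mathrm{GF}(2^{9\ell})$. The first $\ell$ bits of the value of the polynomial define a function
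\begin{equation}
f:\{0,1\}^{9\ell}\rightarrow\{0,1\}^{\ell},
\end{equation}
whose values at any $2d$ distinct points are independent and uniform. The key has $n=(18d+2)\ell$ bits and never changes. We also fix a public nondecreasing sequence of positive integers $N_1,N_2,\ldots$; our main choice is $N_j=\lceil\sqrt j\,\rceil$.

We begin with the facts about Bell states that we need. For two registers of equal length, the Bell basis is
\begin{equation}
\ket{\Phi_{u,w}}\propto\sum_v(-1)^{w\cdot v}\ket{v}\ket{v\oplus u},\qquad \ket\Phi=\ket{\Phi_{0,0}}.
\end{equation}
The results of measuring the $i$th qubit of both registers differ by $u_i$ in the $Z$ basis and by $w_i$ in the $X$ basis. Adding the same string to both registers leaves $\ket\Phi$ unchanged.

Let each register consist of six blocks of $\ell$ qubits. For nonzero $g\in\mathrm{GF}(2^{6\ell})$, let $G_g$ be the binary matrix of multiplication by $g$. Applying $\ket v\mapsto\ket{G_gv}$ to both registers changes the Bell label $(u,w)$ into $(G_gu,G_{1/g}^{T}w)$. Let $\Pi_g$ project onto the event that, after this map, the $Z$ results on block 5 agree, the $X$ results on block 6 agree, and blocks 1--4 are orthogonal to $\ket\Phi$. This projector is diagonal in the Bell basis and annihilates $\ket\Phi$. If $u\neq0$, the strings $G_gu$ are nonzero and distinct for distinct $g$. The same holds for $G_{1/g}^Tw$ if $w\neq0$, because the difference of two distinct multiplication matrices is invertible. Hence every Bell state lies in the range of $\Pi_g$ for at most $q^5-1$ values of $g$. If $g$ is uniform on a set of at least $q^6-q$ nonzero values, it follows that
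\begin{equation}\label{purity}
\Ex_g\,\Pi_g\le I/q .
\end{equation}

We describe a session between Trent and one user, Alice, and treat many users afterwards. One party's execution of a session is called a run. A run that is broken off counts as a rejection.

(S1) Alice prepares $\ket\Phi$ on two registers of $6\ell$ qubits and sends one register to Trent. When he has received it, he replies with a random $\ell$-bit string $b$.

(S2) Alice chooses a random nonzero $g$ and applies $G_g$ to her register. She measures block 5 in the $Z$ basis and block 6 in the $X$ basis, and sends $g$ and the $2\ell$-bit result $\sigma$. Trent treats his register in the same way and rejects if his result is not $\sigma$. The string $\tau=(b,g,\sigma)$, as seen by a run, is the label of that run.

(S3) Each party measures blocks 1--4 in the $Z$ basis, obtains $s_1,\ldots,s_4$, and computes
\begin{equation}
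x=f(\tau)\oplus s_1,\quad y=y_0\oplus s_2,\quad z=z_0\oplus s_3 .
\end{equation}
Let $W$ be the unitary operation on $\ell$ qubits that exchanges $\ket x$ and $\ket y$ and fixes all other basis states.

(S4) Let $j$ be the number of Trent's runs with Alice that have been opened and have not accepted, including the present one. Trent sets $N=N_j$ and $\theta=\pi/(2N)$, and prepares a qubit $C$ in the state $\ket0$.

(S5) The following round is repeated $N$ times. (a) Trent rotates $C$ by $\theta$, so that $\ket0\mapsto\cos\theta\ket0+\sin\theta\ket1$ and $\ket1\mapsto\cos\theta\ket1-\sin\theta\ket0$. He coherently prepares two $\ell$-qubit registers $R$ and $M$ according to
\begin{equation}
\ket0_C\mapsto\ket0_C\ket\Phi_{RM},\quad \ket1_C\mapsto\ket1_C\ket{0,x}_{RM},
\end{equation}
and sends $M$. (b) Alice applies $W$ to $M$ and returns it. She need not know $N$. (c) Trent makes the two-outcome test with projector
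\begin{equation}\label{test}
\proj0\otimes W_M\proj\Phi W_M+\proj1\otimes\proj{0,y}.
\end{equation}
If the test fails he rejects. Otherwise he resets $RM$ by a unitary operation controlled by $C$.

(S6) Trent measures $C$ and rejects if he finds 0. If he finds 1, he accepts, outputs the session key $s_4$ and sends $z$. Alice accepts and outputs $s_4$ if the string she receives is her own $z$, and rejects otherwise.

Suppose that the session is undisturbed. Then the parties hold the same $\tau$ and $s_1,\ldots,s_4$, every test succeeds, and the $N$ rotations turn $C$ into $\ket1$. Both parties therefore accept with certainty after $2N+4$ messages, whatever happened in earlier sessions.

The reason why failures are cheap is the following. An impostor for Alice cannot turn $x$ into $y$, so each test that she passes resets $C$ to $\ket0$. She is sent $x$ only in a fraction $\sin^2\theta$ of the rounds. In the other rounds $M$ is a decoy, and reading it ends the run. She thus has about one look per run, which shows her $x$ with probability $O(1/N^2)$. An impostor for Trent can only query $W$, which acts trivially except on two unknown strings. An attacker who relays (S1) and (S2) faithfully can steal $x$, $y$ or $z$, but these are then masked by secret random strings.

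We now turn this picture into a security proof. The attacker, Eve, carries all messages. She may keep many runs open at once and interleave them as she likes, and she is told every verdict and session key when it is output. An activation is the opening of a run of Alice or the delivery of a message to either party. The honest devices are ideal, and the registers they receive have the stated dimensions.

We call the protocol $\varepsilon$-secure if Eve cannot distinguish it, with advantage above $\varepsilon$, from a system with the following properties. Some runs of Alice and of Trent are matched one-to-one into pairs, and the runs of a pair have exchanged $b$ and $(g,\sigma)$ unaltered. Only paired runs accept. The accepting runs of a pair output the same string, which is drawn uniformly and independently when the first of them accepts. In particular, the probability that any impersonation ever succeeds is at most $\varepsilon$.

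\emph{Theorem 1. Against attackers who make at most $Q$ activations and open at most $S\le Q$ runs of Trent, the protocol is $\varepsilon$-secure with}
\begin{equation}\label{main}
\varepsilon=8\sqrt{\frac{Q^3}{q}}+4Q\sqrt{\frac{\mu^d}{d!}},\qquad \mu=\frac{\pi^2}{4}\sum_{j=1}^{S}\frac1{N_j^2}.
\end{equation}

For an integer $\lambda\ge10$, take $N_j=\lceil\sqrt j\,\rceil$, $\ell=5\lambda+8$ and $d=9\lambda$. If $Q\le2^\lambda$, then $\mu\le(\pi^2/4)(1+\lambda\ln2)\le2\lambda$ and $\mu^d/d!\le(2e/9)^{9\lambda}\le2^{-6\lambda}$. Thus
\begin{equation}
\varepsilon\le2^{-\lambda},\qquad n=O(\lambda^2).
\end{equation}
Sessions held one after another take six messages each until the first failure. If $S$ is known in advance, the constant choice $N_j=\lceil\sqrt S\,\rceil$ also works and needs no counter.

The proof has five parts. We may assume $Q<q$, since otherwise the bound exceeds 1.

(a) \emph{The real system.} We purify Eve and all random choices and measurements. Eve's choice of run, the classical messages, the test results and the outputs are copied to a log that is never erased. Blocks 1--4 are left unmeasured and serve as controls in the $Z$ basis. This changes nothing, because they never leave the laboratories.

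When a run of Trent receives $(g,\sigma)$, it becomes \emph{linked} to the earliest unlinked run of Alice that already has the same label, if there is one. If his check in (S2) then succeeds, the two runs are \emph{paired}. A run of Trent that passes this check without being linked is \emph{lone}.

Eve's view is unaffected by key-dependent unitary operations on the honest registers, if the later steps are adjusted to them. We use this freedom twice. First, at the moment of pairing we add $f(\tau),y_0,z_0$ to blocks 1, 2, 3 of both runs. These blocks then hold $x,y,z$, and the later steps of the pair do not involve the key. Unpaired runs compute $x,y,z$ when needed and erase them again. Second, when a lone run fails a test in (S5), its registers $CRM$ are set aside and, if $C=1$, the string $x$ is added to $M$.

Eve's $t$th move followed by the honest response is now an isometry $U_t$. It is defined for every function $f$, and for each value of the log it depends on $f$ at one label at most.

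(b) \emph{The ideal system.} Here $f$ is a uniformly random function, and the steps $V_t$ differ from $U_t$ by four rules.

(I1) Each $b$ is drawn uniformly from the values that have not yet been sent or delivered as a string $b$. The same rule applies to $g$.

(I2) When a linked run passes (S2), blocks 1--4 of the two runs are tested for the state $\ket\Phi$. On success the runs are paired and nothing is added to the blocks. On failure Trent rejects.

(I3) While it is unpaired, a run of Alice returns $M$ untouched in (S5) and rejects in (S6).

(I4) A lone run uses $\proj0\otimes\proj\Phi$ in place of (\ref{test}), and on success resets $RM$ from $\ket\Phi$.

By (I1), different runs of one party have different labels. If runs of Trent and Alice have the same label, then (I1) also shows that he sent $b$ before she received it, and that she sent $g$ before he received it. Such runs are linked, so \emph{a lone run shares its label with no other run}. A lone run has $C=0$ after every successful test and never accepts. In a pair, block 4 is in the state $\ket\Phi$ and is untouched until the first acceptance. The ideal system therefore has the required properties.

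Let $\psi_t$ be its state after $t$ steps. This vector does not depend on $y_0$ or $z_0$. Its component with a given log depends on $f$ only at the labels of lone runs. We write $\|\cdot\|_*$ for the root mean square of the norm over uniform $f,y_0,z_0$.

(c) \emph{The error of one step.} We claim that
\begin{equation}\label{step}
\|(U_t-V_t)\psi_{t-1}\|_*\le\alpha=4\sqrt{Q/q}.
\end{equation}
Split the state after Eve's $t$th move according to the log. The components stay orthogonal, so their squared errors add. Let $\psi$ be one component and $\omega=\|\psi\|_*^2$ its weight. The two responses can differ in five cases.

If $b$ or $g$ is drawn, (I1) removes at most a fraction $Q/q$ of the terms of a uniform superposition. The squared error is at most $2Q\omega/q$.

If an unpaired run of Alice receives $M$, we use $I-W=(\ket x-\ket y)(\bra x-\bra y)$ to get
\begin{equation}
\|(W-I)\psi\|^2\le4\|\bra x_M\psi\|^2+4\|\bra y_M\psi\|^2 .
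\end{equation}
By (b), $\psi$ depends neither on $y_0$ nor on the value of $f$ at her label. Averaging over these gives $8\omega/q$.

If an unpaired run of Alice receives the final string, the responses differ only where that string equals $z$. This part has mean weight $\omega/q$, so the squared error is at most $4\omega/q$.

If a lone run receives $M$, the sectors $C=0$ and $C=1$ are still orthogonal after the test, and what follows the test is the same isometry in both systems. We have $\|W_M\ket\Phi-\ket\Phi\|\le2/\sqrt q$. For $C=0$, the operators for success therefore differ by at most $2/\sqrt q$ in norm, and so do those for failure. For $C=1$, the responses differ only where $M$ holds $y$, which is on average a fraction $1/q$ of the sector. The squared error is at most $8\omega/q$.

The last case is the check of a linked run. The addition made in the real system leaves $\ket\Phi$ unchanged, so the responses differ only on the part that passes (S2) and fails the test in (I2). Fix a run of Alice and consider the moment when she draws $g$. By (b), she can only become linked to the unique run of Trent that has already sent her string $b$, and that run already holds its register. If the link is made, then by (I3) nothing acts on either register between her announcement and his check. The probability of the bad part is thus no larger than if he checked immediately, which is at most $1/q$ by Eq.~(\ref{purity}). There are at most $Q$ runs of Alice, so all components of this kind together contribute at most $4Q/q$.

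The weights $\omega$ sum to 1. The total squared error is at most $12Q/q$, which proves Eq.~(\ref{step}).

(d) \emph{The ideal state depends on few values of $f$.} As in Zhandry's recording method \cite{z19}, we expand functions of $f$ in the characters
\begin{equation}
\chi_w(f)=(-1)^{\sum_\tau w(\tau)\cdot f(\tau)} .
\end{equation}
The degree of $\chi_w$ is the number of labels with $w(\tau)\neq0$. Let $\varphi_t$ be the part of $\psi_t$ of degree less than $d$. We claim that
\begin{equation}\label{degree}
\|\psi_t-\varphi_t\|_*\le\eta=\sqrt{\mu^d/d!}.
\end{equation}

In each round of a lone run, $C$ acts as a fresh coin that shows 1 with probability $\sin^2\theta$. We call a round with $C=1$ a probe. A probe is the last round of its run, and $f$ enters $\psi_t$ only through probes. Define a \emph{decoy system}, which is the ideal system except that probes also start from $\ket\Phi_{RM}$ and nothing is added to $M$ afterwards. Its state $\xi_t$ does not depend on the key.

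We have $\ket{0,x}=\sqrt q\,(\ket0\bra x)_R\ket\Phi$. Nothing acts on the register $R$ of a probe, and after $M$ returns only the addition of $x$ acts on it. Hence $\psi_t$ is obtained from $\xi_t$ by applying $\sqrt q\,(\ket0\bra x)_R$ for every probe, and then adding $x$ to $M$ if $M$ has returned. For a probe whose register $M$ is still out, and for one whose register has returned, these maps are respectively
\begin{align}
H^{\otimes\ell}\ket w_R&\mapsto(-1)^{w\cdot x}\ket0_R,\nonumber\\
\ket{\Phi_{u,w}}_{RM}&\mapsto(-1)^{w\cdot x}\ket{0,u}_{RM},
\end{align}
where $H$ is the Hadamard gate. For fixed $w$, each map is a fixed isometry multiplied by the sign $(-1)^{w\cdot(f(\tau)\oplus s_1)}$.

Split the state into orthogonal components according to the log and to the values of $C$ and $s_1$ in the lone runs. Within a component the probes have distinct labels, so different lists of values $w$ give different characters. By Parseval's identity, $\|\psi_t-\varphi_t\|_*^2$ is the probability that at least $d$ probes give $w\neq0$ when their values $w$ are measured in $\xi_t$.

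In the decoy system, a lone run can make its test by first measuring whether $RM$ is in $\ket\Phi$. It rejects at once if not, and reads the coin only otherwise. For a probe, this extra measurement acts on registers that are set aside and commutes with the measurement of $w$. Call a round \emph{spoiled} if $M$ is still out at time $t$ or if $RM$ was found orthogonal to $\ket\Phi$. A probe with $w\neq0$ is spoiled, and each run has at most one spoiled round. The coins of the spoiled rounds have not influenced anything, so they can be tossed independently at time $t$. Lone runs never accept, so the $i$th lone run has $j\ge i$ in (S4), and its coin shows 1 with probability at most $(\pi/2N_i)^2$. These bounds sum to at most $\mu$. A union bound over sets of $d$ runs now gives $\mu^d/d!$, which proves Eq.~(\ref{degree}).

(e) \emph{Passing to the short key.} Let $\|\cdot\|_K$ be the root mean square norm over the actual key. A character of degree at most $2d$ has the same mean for the actual $f$ as for a uniform one. Hence $\|\cdot\|_K=\|\cdot\|_*$ on vectors of degree at most $d$ (compare Ref.~\cite{z12}). By (a), $U_t$ raises the degree by at most one. Equations (\ref{step}) and (\ref{degree}) therefore give
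\begin{equation}
\|U_t\varphi_{t-1}-\varphi_t\|_K=\|U_t\varphi_{t-1}-\varphi_t\|_*\le\alpha+2\eta .
\end{equation}
For $t=1$ the bound is $\alpha+\eta$, since $\varphi_0=\psi_0$. Each $U_t$ is an isometry for every key, so the errors add, as in the hybrid argument of Ref.~\cite{bbbv97}. The final real state $\Psi=U_Q\cdots U_1\psi_0$ satisfies
\begin{equation}
\|\Psi-\varphi_Q\|_K\le Q(\alpha+2\eta)-\eta .
\end{equation}
Let $E$ be the projector for Eve's final guess. Since $\|E\varphi_Q\|_K=\|E\varphi_Q\|_*$, the numbers $\|E\Psi\|_K$ and $\|E\psi_Q\|_*$ differ by at most $Q(\alpha+2\eta)$. Their squares are the probabilities of this guess in the real and ideal systems, and these differ by at most $2Q(\alpha+2\eta)=\varepsilon$. This proves Theorem 1.

We next show that the growth of the sessions cannot be avoided. Consider any quantum protocol with finite-dimensional registers in which Alice and Trent share a classical key $K$ of $n$ bits. Between runs, each party keeps only $K$ and the list of its own verdicts; a party without verdicts may count its runs. This class contains our protocol, and also protocols that take fresh bits from a stored pool after each failure. By session $j$ we mean the session that follows $j-1$ rejections on both sides.

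\emph{Theorem 2. There is an absolute constant $c$ with the following property. Suppose that for every $j\le S$, session $j$ has at most $m$ messages and, when undisturbed, makes Trent accept with probability at least $3/4$. If $S\ge cn^4m^2$, then an attacker who opens at most $S$ runs of each party, never two at the same time, makes some run accept with probability greater than $1/2$.}

Any secure protocol in the class thus has $m=\Omega(\sqrt S/n^2)$. Ours, with $\lambda=O(\log S)$, has $n=O(\log^2S)$ and $m=O(\sqrt S)$, and meets this bound within a factor $O(\log^4S)$.

For the proof, we may let the parties behave as if all earlier runs had rejected, since this changes nothing before the first acceptance. We purify both parties. By merging and padding messages, which affects only $c$, we arrange that there are exactly $m$ alternating messages and that Alice sends the last one. Put $\delta=1/100$ and $\Fid(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$.

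Let $\rho_{jt}(v,k)$ be the joint state of message $t$ of session $j$ and the memory of its receiver, when the receiver uses the key $v$ and the sender uses $k$. Eve can obtain one copy of $\rho_{jt}(v,K)$ by playing the receiver and then breaking off. We use the Bures distance
\begin{equation}
h_{jt}(v;k,k')=\sqrt{2-2\Fid\big(\rho_{jt}(v,k),\rho_{jt}(v,k')\big)} .
\end{equation}

(a) \emph{Cut and paste.} Fix $j$ and three keys $k,a,a'$. Put $h_t=h_{jt}(a';k,a)$ for Alice's messages and $h_t=h_{jt}(a;k,a')$ for Trent's. Let $P_j(a,k)$ be the probability that Trent with key $k$ accepts Alice with key $a$. Then
\begin{equation}\label{paste}
P_j(a,k)\ge P_j(k,k)-2\sum_th_t .
\end{equation}
This is the quantum cut-and-paste argument \cite{jrs03,nt16}, which is applied to the equality function in Ref.~\cite{abt18}. We repeat it for completeness.

Let $\zeta_t(a,k)$ be the global state when message $t$ is sent. By Uhlmann's theorem, a unitary $O_t$ on the sender's memory takes $\zeta_t(a,a')$ to within $h_t$ of $\zeta_t(k,a')$ if Alice sends, and of $\zeta_t(a,k)$ if Trent sends. Let $\gamma_t$ be the distance of $\zeta_t(k,k)$ from $O_t\zeta_t(a,k)$ in the first case and from $O_t\zeta_t(k,a')$ in the second. Set $O_0=I$ and $h_0=\gamma_0=0$. If Alice sends message $t$, then $O_{t-1}$ commutes with her operation and with $O_t$. The consecutive distances in the list
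\begin{gather}
\zeta_t(k,k),\qquad O_{t-1}\zeta_t(k,a'),\nonumber\\
O_{t-1}O_t\zeta_t(a,a'),\qquad O_t\zeta_t(a,k)
\end{gather}
are therefore at most $\gamma_{t-1}$, $h_t$ and $h_{t-1}$. Trent's messages are symmetric, so $\gamma_m\le2\sum_th_t$. Since $O_m$ does not affect Trent's verdict, Eq.~(\ref{paste}) follows.

(b) \emph{Locating the key.} Let $K$ have distribution $p$, let $\Delta$ be a pseudometric on keys, and suppose that the states $\Omega_k$ obey
\begin{equation}\label{decay}
\Fid(\Omega_k,\Omega_{k'})\le e^{-\Delta(k,k')^2/2}.
\end{equation}
Put $\kappa=\sqrt{2\ln(2^n/\delta)}$ and $D=\kappa n/\log_2(1+\delta)=O(n^{3/2})$. We claim that some measurement of $\Omega_K$ returns a key $\hat k$ with $\Pr[\Delta(\hat k,K)>D]\le2\delta$.

We first form clusters by region growing \cite{lr99}. Among the remaining keys of positive probability, take the most probable one as a center. Find the least $i\ge0$ for which the remaining keys within distance $(i+1)\kappa$ have at most $1+\delta$ times the probability of those within $i\kappa$. The center carries at least a fraction $2^{-n}$ of the remaining probability, so $i\kappa\le D$. Make the smaller ball a cluster, discard the rest of the larger ball, and repeat. The discarded keys have total probability at most $\delta$, and different clusters are more than $\kappa$ apart.

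Let $A_\nu$ be the sum of $p(k)\Omega_k$ over cluster $\nu$. Barnum and Knill \cite{bk02} proved that the square-root measurement for weighted states $A_\nu$ has error probability at most $\sum_{\nu\neq\nu'}\Fid(A_\nu,A_{\nu'})$. The fidelity is subadditive in each argument, because $\mathrm{tr}\sqrt{A+A'}\le\mathrm{tr}\sqrt A+\mathrm{tr}\sqrt{A'}$. The error is thus at most $(\sum_k\sqrt{p(k)})^2e^{-\kappa^2/2}\le\delta$. Returning the center of the measured cluster proves the claim.

(c) \emph{Learning in stages.} Divide the first $LB$ sessions into $L=\lceil n/\delta^2\rceil$ consecutive stages of $B=\lceil8D^2m^2/\delta^2\rceil$ sessions. Note that $LB=O(n^4m^2)$. At the start of a stage, let $p$ be the distribution of $K$ given Eve's classical record of the earlier stages. She draws $v$ from $p$. For each session $j$ of the stage she draws $t_j$ uniformly from $\{1,\ldots,m\}$, collects $\rho_{jt_j}(v,K)$, and then opens and drops a run of the other party. The product $\Omega_K$ of the collected states satisfies Eq.~(\ref{decay}) with
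\begin{equation}
\Delta(k,k')^2=\sum_jh_{jt_j}(v;k,k')^2 .
\end{equation}
She measures it as in (b) and adds $v$, the $t_j$ and $\hat k$ to her record.

By the chain rule, there is a stage in which the mutual information between $K$ and $\hat k$, given the earlier record, $v$ and the $t_j$, is at most $(n\ln2)/L\le\delta^2$ nats. Fix this stage and let $k'$ be a further independent sample from $p$. By Pinsker's inequality, replacing $K$ with $k'$ changes the joint distribution by at most $\delta$ in total variation. Hence $\Pr[\Delta(\hat k,k')>D]\le3\delta$, and
\begin{equation}
\Pr[\Delta(K,k')>2D]\le5\delta .
\end{equation}
Given the earlier record and $v,K,k'$, the quantity $\Delta(K,k')^2$ is a sum of independent terms in $[0,2]$. Its mean is $X=m^{-1}\sum_{j,t}h_{jt}(v;K,k')^2$ and its variance is at most $2X$. If $X>8D^2$, then $X>16$, and Chebyshev's inequality gives $\Delta(K,k')>2D$ with probability at least $1/2$. Therefore $X\le8D^2$ except with probability $10\delta$. In that case the Cauchy-Schwarz inequality gives
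\begin{equation}\label{small}
\frac1B\sum_{j,t}h_{jt}(v;K,k')\le m\sqrt{X/B}\le\delta .
\end{equation}

(d) \emph{The attack.} Eve carries out the stages before the one just fixed. She draws a key $a$ from $p$ and a uniform session $j$ of the fixed stage, drops the sessions before $j$, and plays Alice with the key $a$. Let $a'$ be another independent sample from $p$. Given the record, the triples $(a',K,a)$ and $(a,K,a')$ are both distributed as $(v,K,k')$. By Eq.~(\ref{small}), the average over $j$ of $\sum_th_t$ is at most $2\delta$, except with probability $20\delta$. By Eq.~(\ref{paste}), Trent accepts with probability at least $3/4-20\delta-4\delta>1/2$. This proves Theorem 2.

It remains to extend the protocol to the users Alice$_1$, $\ldots$, Alice$_r$. Trent holds an independent key and a separate counter for each of them, and performs (S1)--(S6) with all of them in parallel. If his largest counter is $j$, the whole authentication takes $2N_j+4$ time steps, whatever the value of $r$. Each user receives her own verdict and session key, and a user whose messages are undisturbed is accepted even if all the others cheat.

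Theorem 1 holds for each honest user against Eve and all the other users together. Indeed, Trent's dealings with the others involve neither her key nor her counter, so Eve could simulate them herself. Replacing the honest users' systems by ideal ones, one at a time, shows that the whole network is $r\varepsilon$-secure against $Q$ activations per user.

In summary, a fixed key of $O(\lambda^2)$ bits per user supports simultaneous mutual authentication and key distribution through $2^\lambda$ adversarial messages, with unconditional security. Eve can block a line and lengthen later sessions, but the first session that she leaves alone succeeds. The square-root growth of the sessions is optimal up to logarithmic factors for keys of this size. We have not determined the best power of $n$ in Theorem 2, nor optimized the constants. The protocol requires quantum memory and ideal local devices. Channel noise can be handled by any key-independent error-correcting layer, which may be counted as part of Eve, but security with imperfect devices remains open.

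\end{document}
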